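\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}

\title{Discrepancy of Sparse Coverage Functions:\\ A Short Deterministic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avila, Rohwedder, and Wennmann [ESA'26] extended the Beck-Fiala setting to coverage functions. If each of $n$ items covers at most $t$ elements in total, their randomized algorithm finds a $k$-coloring of discrepancy $\OO(\sqrt{t^3k}\cdot\log(nkt))$ with high probability.

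We give a short proof of the same bound that yields a deterministic polynomial-time algorithm. Adding one coverage function to the instance reduces the problem to the case of small sets, which we solve with a dimension count and a potential function. The proof is self-contained and uses neither probability nor linear programming.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a set of items can be split when many criteria must be balanced at once. Classically, each criterion counts the items in a hyperedge and there are two colors. Spencer~\cite{Spencer85} obtained discrepancy $\OO(\sqrt n)$ for $n$ hyperedges on $n$ items. Beck and Fiala~\cite{BeckF81} obtained $\OO(t)$ when no item lies in more than $t$ hyperedges, and Guo, Fang, and Lu~\cite{GuoFL26} recently improved this to $\OO(\sqrt t)$ by proving the Koml\'os conjecture. Doerr and Srivastav~\cite{DoerrS03} carried the classical bounds over to more colors.

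In fair division, the colors are agents, and the value of a bundle need not be the sum of the values of its items. This leads to the following notion.

\begin{definition}[Discrepancy]
For a family $\F=\{f_1,\dots,f_m\}$ of real functions on the subsets of $[n]=\{1,\dots,n\}$ and a $k$-coloring $\chi:[n]\to[k]$, let
\[
  \disc(\F,\chi)=\max_{i\in[m]}\ \max_{\ell,\ell'\in[k]}
  \big|f_i(\chi^{-1}(\ell))-f_i(\chi^{-1}(\ell'))\big|.
\]
\end{definition}

Its study for non-additive functions began with the independent works of Hollender, Manurangsi, Meka, and Suksompong~\cite{HollenderMMS26} and of Dupr\'e la Tour and Fujii~\cite{DupreTF25}. The latter show that $\OO(\sqrt{m\log(mk)})$ is attainable for $1$-Lipschitz functions when $k$ is a prime power. Both proofs are topological and give no efficient algorithm. Avila, Rohwedder, and Wennmann~\cite{AvilaRW26} then found a constructive bound, valid for every $k$, for the class of functions that we describe next.

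\subsection{Sparse Coverage Functions}

A coverage function counts the elements of a universe that are covered by a bundle of items. As in~\cite{AvilaRW26}, we represent each element by the set of items that cover it. Different elements may give the same set, so sets are always counted with multiplicity, both within one collection and across collections.

\begin{definition}[$t$-Sparse Family]
Let $\Ss_1,\dots,\Ss_m$ be collections of subsets of $[n]$, and let $f_i(T)$ be the number of sets in $\Ss_i$ that intersect $T$. The family $\F=\{f_1,\dots,f_m\}$ of coverage functions is \emph{$t$-sparse} if every item lies in at most $t$ sets of all collections together.
\end{definition}

It is convenient to count the remaining sets instead. A color \emph{misses} a set if no item of the set has that color. Let $G_{i\ell}(\chi)$ be the number of sets in $\Ss_i$ that color $\ell$ misses under $\chi$, so that
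\begin{equation}\label{eq:miss}
  f_i(\chi^{-1}(\ell))=|\Ss_i|-G_{i\ell}(\chi).
\end{equation}
We will keep $G_{i\ell}(\chi)$ close to a target value that does not depend on the color,
\[
  \mu_i=\sum\nolimits_{S\in\Ss_i}(1-1/k)^{|S|}.
\]

\subsection{Our Contribution}

\paragraph*{Main Result}
We reprove the main theorem of~\cite{AvilaRW26}. The bound is the same, but it now holds with certainty and not only with high probability.

\begin{restatable}{theorem}{AllSets}\label{thm:all}
Given a $t$-sparse family $\F$ of coverage functions on $n$ items and any $k\ge2$, a deterministic polynomial-time algorithm finds a $k$-coloring $\chi$ with
\[
  \disc(\F,\chi)\le 28\sqrt{t^3k}\cdot\lceil\log_2(4nkt)\rceil
  =\OO\big(\sqrt{t^3k}\cdot\log(nkt)\big).
\]
\end{restatable}

\paragraph*{Technical Overview}
The proof in~\cite[Section~5]{AvilaRW26} shortens every big set and partitions the items into classes that meet each set at most once. The multilinear extension is then linear on each class, and the classes are rounded one after another in the style of Beck and Fiala. We take this framework from their work.

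To complete it, they construct a distribution on colorings. Each rounding step samples a vertex of a polytope with prescribed expectation, which they do by applying the ellipsoid method to the dual of an exponentially large linear program. They show that the colors within each shortened set are mutually independent, conclude from Chernoff and union bounds that no color misses a big set, and treat the small sets with Azuma's inequality. Two observations make all of these steps unnecessary.

First, \emph{big sets need no analysis of their own}. We can afford to let a color miss some of them, as long as their number is within the discrepancy bound. After shortening, this number is counted by one more coverage function with small sets, and its target value is at most $1$. Hence it suffices to prove the following statement, which we apply as a black box in Section~\ref{sec:all}.

\begin{restatable}{theorem}{SmallSets}\label{thm:small}
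Let $\F$ be a $t$-sparse family of $m$ coverage functions, and let $L\ge\ln(2mk)$ be an integer such that all sets have size at most $kL$. In deterministic time polynomial in the input size, $k$, and $L$, one can find a $k$-coloring $\chi$ with
\[
  |G_{i\ell}(\chi)-\mu_i|\le 9\sqrt{t^3k}\cdot L
  \qquad\text{for all } i\in[m] \text{ and } \ell\in[k].
\]
\end{restatable}

Second, \emph{a single linear inequality per class makes the rounding errors cancel}. We record the errors in a potential that is linear in the error of the current class. Since a Beck-Fiala step may be taken in either of two opposite directions, we can always take the one that does not increase the potential. This proves Theorem~\ref{thm:small} in Section~\ref{sec:small}.

Both tools in this second step are classical. Lemma~\ref{lem:round} is the multicolor form of the Beck-Fiala argument~\cite{BeckF81,DoerrS03}, together with the usual way of preserving a linear objective in iterated rounding~\cite{KarpLRTVV87}. The potential is that of the multiplicative weights method~\cite{AroraHK12}. Potentials of this kind appear in the work of Spencer~\cite{Spencer77} and Raghavan~\cite{Raghavan88}, and Levy, Ramadas, and Rothvoss~\cite{LevyRR17} use them to steer deterministic discrepancy walks. What we add is the reduction to small sets and the use of these tools in place of the random process of~\cite{AvilaRW26}.

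\subsection{Future Directions}

A single item that covers $t$ elements of one function forces discrepancy $t$, as noted in~\cite{AvilaRW26}, and we have not tried to narrow the gap to this lower bound. In our proof, $\log n$ enters through the length of the shortened sets and through the number of terms in the potential. Moreover, $t$-sparsity is used to bound the number of classes. The argument therefore does not extend to the weaker assumption of~\cite{HollenderMMS26} that each item influences few functions, and a similarly short proof in that setting would be of interest.

\section{Preliminaries}\label{sec:prelim}

We assume $n,t\ge1$ and $k\ge2$. A \emph{fractional coloring} of $D\subseteq[n]$ is a vector $x\in[0,1]^{D\times[k]}$ with $\sum_\ell x_{j\ell}=1$ for every $j\in D$. The integral ones are identified with the $k$-colorings of $D$. We write $u$ for the fractional coloring with all entries equal to $1/k$; its domain will be clear from the context.

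For a fractional coloring $x$ of $[n]$, let
\begin{equation}\label{eq:product}
  G_{i\ell}(x)=\sum_{S\in\Ss_i}\ \prod_{j\in S}(1-x_{j\ell}).
\end{equation}
This agrees with the earlier definition when $x$ is integral, and $G_{i\ell}(u)=\mu_i$. All our algorithms use exact rational arithmetic, and the routine bounds on encoding lengths are in Appendix~\ref{sec:appendix}.

\subsection{Rounding Linear Functions}

\begin{lemma}[Beck-Fiala with a Cost]\label{lem:round}
Let $A$ be a rational matrix whose columns are indexed by $D\times[k]$ and have $\ell_1$-norm at most $t$, and let $c\in\mathbb{Q}^{D\times[k]}$. In deterministic polynomial time, one can find an integral coloring $z$ of $D$ with
\[
  \|A(z-u)\|_\infty\le 2t \qquad\text{and}\qquad \langle c,z-u\rangle\le0 .
\]
\end{lemma}

\begin{proof}
Start with $x=u$, and suppose that $x$ currently has $N>0$ fractional entries. Call a row of $A$ \emph{heavy} if the absolute values of its coefficients at these entries sum to more than $2t$. The total over all rows is at most $tN$, so fewer than $N/2$ rows are heavy. An item with a fractional entry has at least two of them, so there are at most $N/2$ such items. Hence there is a vector $y\ne0$, supported on the fractional entries, that is orthogonal to all heavy rows and satisfies $\sum_\ell y_{j\ell}=0$ for every item $j$.

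Choose the sign of $y$ so that $\langle c,y\rangle\le0$, and move $x$ in direction $y$ until a fractional entry reaches $0$ or $1$. Then $x$ is still a fractional coloring, and $\langle c,x\rangle$ has not increased. After at most $k|D|$ such steps we reach an integral coloring $z$.

A row keeps its value while it is heavy. From the first moment at which it is not heavy, only the entries that are fractional at that moment can change, each by at most $1$ in total. So the value of the row changes by at most $2t$.
\end{proof}

\section{Coverage Functions with Small Sets}\label{sec:small}

We begin with the special case to which the general one will be reduced.

\SmallSets*

\begin{proof}
Let $I=tkL$. Each item shares a set with fewer than $I$ other items. We can therefore greedily partition $[n]$ into classes $D_1,\dots,D_I$, possibly empty, that meet every set at most once. Start with $x=u$. In round $a\in[I]$, we replace the entries of $x$ on $D_a$, which still equal $1/k$, by an integral coloring $z$ of $D_a$. Let $\delta^a_r$ be the resulting change of $G_r(x)$, where $r=(i,\ell)$. The final coloring $\chi$ satisfies $G_r(\chi)-\mu_i=\sum_{a}\delta^a_r$.

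\emph{Each round is linear.}
Every product in~\eqref{eq:product} has at most one factor from $D_a$, so
\[
  \delta^a_{i\ell}
  =-\sum_{j\in D_a}\Bigg(\sum_{S\in\Ss_i:\,j\in S}\ \prod_{j'\in S\setminus\{j\}}(1-x_{j'\ell})\Bigg)\big(z_{j\ell}-1/k\big).
\]
That is, $\delta^a=A(z-u)$ for a matrix $A$ that is known before $z$ is chosen. Each set containing $j$ contributes to one entry of column $(j,\ell)$, by at most $1$ in absolute value. Thus the columns of $A$ have $\ell_1$-norm at most $t$.

\emph{Choosing $z$.}
Let $q=\lceil\sqrt{tk}\,\rceil$ and $\eps=1/(4tq)$, and define the potential
\[
  \Phi_a=\sum_{r\in[m]\times[k]}\ \sum_{\sigma\in\{-1,1\}}\ \prod_{b=1}^{a}\big(1+\sigma\eps\delta^b_r\big),
  \qquad\text{so that}\quad \Phi_0=2mk\le e^L .
\]
Once the earlier rounds are fixed, $\Phi_a-\Phi_{a-1}$ is a linear function of $\delta^a=A(z-u)$. It therefore equals $\langle c,z-u\rangle$ for a known vector $c$. We take $z$ from Lemma~\ref{lem:round}, which gives $\|\delta^a\|_\infty\le2t$ and $\Phi_a\le\Phi_{a-1}$.

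\emph{The total error.}
Since $|\eps\delta^a_r|\le1/2$, all products in $\Phi_I$ are positive, so each of them is at most $\Phi_I\le\Phi_0\le e^L$. Taking logarithms and using $\ln(1+w)\ge w-w^2$ for $|w|\le1/2$, we get
\[
  \sigma\eps\sum_{a=1}^I\delta^a_r-I(2t\eps)^2\le L
\]
for every $r$ and both signs $\sigma$. As $\sqrt{tk}\le q\le2\sqrt{tk}$, it follows that
\[
  \Big|\sum_{a=1}^I\delta^a_r\Big|\le\frac L\eps+4\eps t^2I
  =4tqL+\frac{t^2kL}{q}\le9\sqrt{t^3k}\cdot L .\qedhere
\]
\end{proof}

\section{Coverage Functions with Sets of Any Size}\label{sec:all}

One additional function now removes the restriction on the sizes.

\AllSets*

\begin{proof}
Discard empty sets and then empty collections, which do not affect the discrepancy. At most $nt$ sets remain, so $m\le nt$. Let $L=\lceil\log_2(4nkt)\rceil$ and $\Delta=9\sqrt{t^3k}\cdot L$.

Call a set \emph{big} if it has more than $kL$ items. Let $\Ss'_i$ be $\Ss_i$ without its big sets. Form one new collection $\Ss'_0$ that contains, for every big set of every $\Ss_i$, an arbitrary subset of size $kL$. The family given by $\Ss'_0,\Ss'_1,\dots,\Ss'_m$ is still $t$-sparse, its sets have size at most $kL$, and $\ln(2(m+1)k)\le\ln(4nkt)\le L$. Apply Theorem~\ref{thm:small} to it. Marking its quantities with primes, we obtain a coloring $\chi$ with $|G'_{i\ell}(\chi)-\mu'_i|\le\Delta$ for all $0\le i\le m$ and $\ell\in[k]$. The new collection has target value
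\[
  \mu'_0\le nt\,(1-1/k)^{kL}\le nt\,e^{-L}\le1 .
\]
A color that misses a big set also misses the chosen subset. Hence, for all $i\in[m]$ and $\ell\in[k]$,
\[
  \mu'_i-\Delta\ \le\ G'_{i\ell}(\chi)\ \le\ G_{i\ell}(\chi)\ \le\ G'_{i\ell}(\chi)+G'_{0\ell}(\chi)\ \le\ \mu'_i+2\Delta+1 .
\]
The two outer bounds do not depend on $\ell$. By~\eqref{eq:miss}, $\disc(\F,\chi)\le3\Delta+1\le28\sqrt{t^3k}\cdot L$.
\end{proof}

\appendix
\section{Running Time}\label{sec:appendix}

The sets are given explicitly, and we may take $t\ge1$ as small as the input permits. In Theorem~\ref{thm:all} we may also assume $k\le n$, since otherwise giving every item its own color has discrepancy at most $t$. The numbers of rounds and steps are then polynomial, and only the encoding lengths remain to be checked.

In Lemma~\ref{lem:round}, Gaussian elimination finds $y$ from a submatrix of $A$ and some rows with entries in $\{0,1\}$. So $y$ can be taken integral, with length polynomial in the input of the lemma. Suppose that $Qx$ is integral for a positive integer $Q$, and that the step ends when entry $v$ reaches $\beta\in\{0,1\}$. The new point is $x+\frac{\beta-x_v}{y_v}\,y$, which has common denominator $Q|y_v|$. Initially $Q=k$, so the lengths stay polynomial during the at most $k|D|$ steps.

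In Theorem~\ref{thm:small}, every round starts with all entries of $x$ in $\{0,1/k,1\}$. The entries of $A$ and $\delta^a$ are therefore integer multiples of $k^{-kL}$ of absolute value at most $2t$. The cost vector is
\[
  c=\eps\sum_{r}\sum_{\sigma\in\{-1,1\}}\sigma\prod_{b<a}\big(1+\sigma\eps\delta^b_r\big)\cdot A_r ,
\]
where $A_r$ is row $r$ of $A$. Each product has fewer than $I$ factors, so $c$ has polynomial length as well.

\end{document}
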